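\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{physics}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Exact Ising critical dynamics in strongly nonlinear Kerr lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that a square lattice of Kerr resonators with two-photon driving and single-photon loss slows down at its transition with the dynamical exponent of Metropolis dynamics. We prove this correspondence for strong nonlinearity, starting from the untruncated Lindblad equation. The slow dynamics is a spin-flip process with explicit rates. These obey detailed balance when detuning, loss and hopping satisfy $4\Delta^2=3(\gamma^2+J^2)$, and Onsager's critical point lies at $J=\sqrt2\,\gamma$, $\Delta=-3\gamma/2$. There the Liouvillian gap, in an explicit unit, stays between $3.8$ and $10.1$ times the Metropolis gap, for all lattice sizes up to a length exponential in the photon number per site. The two dynamical exponents are therefore equal in this regime. The correspondence extends to all slow decay rates, to the steady state and to Kibble-Zurek quenches.
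\end{abstract}

\maketitle

\section{Introduction}

A driven-dissipative system has no free energy to minimize and in general violates detailed balance. Its phase transitions are signalled by the closing of the Liouvillian gap \cite{Minganti}. Renormalization arguments nevertheless predict that a transition with a $\mathbb{Z}_2$ order parameter usually has the static and dynamic exponents of the classical Ising model \cite{Grinstein,FossFeig}. It is much harder to derive this from a given microscopic master equation.

Lattices of quadratically driven Kerr resonators are a standard test case. Their symmetry-breaking transition was predicted in mean-field theory \cite{Savona}. Simulations later found quantum Ising exponents at weak loss \cite{Rota} and thermal ones at strong loss \cite{GTA}. Verstraelen and Wouters \cite{VW} studied the dynamics with Gaussian trajectories. They obtained a dynamical exponent $1.9<z<2.3$ from quenches and $1.8<z<2.3$ from the Liouvillian gap, and proposed that $z$ is the exponent of the Metropolis algorithm. A recent variational calculation with two-photon loss, in the quantum regime, collapsed the gap of lattices up to $12\times12$ with $z\approx2.02$ \cite{Tosca}. Both dynamical studies rest on an ansatz for the state and on fits over small sizes.

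Links to classical spin dynamics have also been found by other routes. Goto, Lin and Nakamura observed Boltzmann-like statistics in simulations of small lossy networks \cite{Goto}. The closest analytic work is by Dykman, Bruder, L\"orch and Zhang \cite{Dykman}. They obtained kinetic Ising rates for weakly coupled oscillators from a semiclassical theory of activation over the barrier, and such rates have since been measured in micromechanical resonators \cite{Han}. Ising-type relaxation can also be imposed by engineered dissipators between cavities \cite{Lieu}. To our knowledge, no bound has been proved that relates the Liouvillian gap of the Kerr lattice to the gap of a critical Ising dynamics.

Here we prove such bounds for the master equation of Ref.~\cite{VW}, with no added terms. We work at strong nonlinearity, where each site is a Kerr cat \cite{Puri}, while hopping and detuning remain comparable to the loss rate. We follow the two probes of Ref.~\cite{VW}. First, we show that the time evolution, including quenches, follows an explicit kinetic Ising model, and we locate an exact critical point of that model. Secondly, we show that the slow Liouvillian spectrum is the classical spectrum. The errors are small enough to resolve the critical gap on a range of sizes that grows exponentially with the photon number.

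Two ideas are taken from earlier work: the projection of the lattice on a spin model \cite{Rota}, and the reduction of strongly dephased spins to a rate equation \cite{Cai,Lesanovsky}. The new elements are the detailed-balance curve with its critical point, and the control of both reductions, including a lower bound on the relaxation rate of all excited states of the resonators. The parameters $U=\gamma$ simulated in Ref.~\cite{VW} lie outside our regime.

\section{Quadratically driven lattices at strong nonlinearity}

We consider a periodic $L\times L$ lattice with $N=L^2$ sites, $L\ge3$, and
\begin{align}
H={}&\sum_i\Big[-\Delta n_i+\frac U2a_i^{\dagger2}a_i^2+\frac G2a_i^{\dagger2}+\frac{G^*}2a_i^2\Big]\nonumber\\
&-\frac J4\sum_{\langle ij\rangle}(a_i^\dagger a_j+a_j^\dagger a_i),\\
\cL\rho={}&-i[H,\rho]+\gamma\sum_i\Big(a_i\rho a_i^\dagger-\frac12\{n_i,\rho\}\Big).\label{eq:L}
\end{align}
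Here $n_i=a_i^\dagger a_i$ and $U,\gamma>0$. The quartic term conserves $\cN=\sum_in_i$, so $\cL^\dagger(\cN+1)^k$ is bounded above by a multiple of $(\cN+1)^k$ for every $k$. Equation \eqref{eq:L} therefore generates a trace-preserving semigroup $T_t$ that keeps moments of $\cN$ finite \cite{CF}. We compute on operators with all moments finite and extend the resulting bounds by approximation.

The relevant scales are
\begin{equation}
x=\frac{|G|}U,\quad \eps=e^{-2x},\quad A^2=\frac x{1-\eps^2},\quad \Gamma=\gamma A^2\eps^2 .
\end{equation}
We assume $x\ge1$. The parameter $x$ is essentially the photon number per site, and $\Gamma=\gamma x/(e^{4x}-1)$ will be the unit of the slow rates. Positive constants $C,c$ may change from line to line. They depend only on an upper bound for $|J|/\gamma$ and $|\Delta|/\gamma$, unless a subscript indicates otherwise.

A global phase rotation makes $G=-Ux$. Up to a constant,
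\begin{equation}
H=\frac U2V+H_1,\qquad V=\sum_ih_i,
\end{equation}
where $h=b^\dagger b$, $b=a^2-x$, and $H_1$ contains detuning and hopping. The operator $h$ has discrete spectrum. Its kernel is spanned by the coherent states $\ket{\pm\sqrt x}$, and its other eigenvalues are at least $2$, because $bb^\dagger=h+4n+2$. From $n^2\le2a^{\dagger2}a^2+1$ and $a^{\dagger2}a^2\le2h+2x^2$ we also have
\begin{equation}\label{eq:n2}
n^2\le4h+5x^2 .
\end{equation}

Let $\ket{C_\pm}\propto\ket{\sqrt x}\pm\ket{-\sqrt x}$ be the normalized cat states. We use the spin basis $\ket\sigma=(\ket{C_+}+\sigma\ket{C_-})/\sqrt2$, $\sigma=\pm1$, with Pauli operators $Z\ket\sigma=\sigma\ket\sigma$ and $X\ket\sigma=\ket{-\sigma}$. The state $\ket\sigma$ differs from $\ket{\sigma\sqrt x}$ by $O(\eps)$, so $\sigma$ is the optical phase. Since $a\ket{C_\pm}=A(1\mp\eps)\ket{C_\mp}$, the kernel of $h$ is invariant under $a$, and there
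\begin{equation}
a=A(Z+\eps F),\qquad F=XZ .
\end{equation}

Let $P$ project on the kernel of $V$, and let $P^\perp=1-P$. For $\rho=P\rho P$, define $\cL_P\rho=P(\cL\rho)P$. This is the Lindbladian of the spin model of Ref.~\cite{Rota}. On the range of $P$, the compressions of $n_i$ and $a_i^\dagger a_j+a_j^\dagger a_i$ are $A^2(1+\eps^2-2\eps X_i)$ and $2A^2(Z_iZ_j-\eps^2F_iF_j)$. Hence, exactly,
\begin{equation}
\cL_P=\gamma A^2\cA,\qquad \cA=\cA_0+\eps\cA_1+\eps^2\cA_2,
\end{equation}
where, with $\delta=\Delta/\gamma$,
\begin{align}
\cA_0\rho={}&\frac{iJ}{2\gamma}\sum_{\langle ij\rangle}[Z_iZ_j,\rho]+\sum_i(Z_i\rho Z_i-\rho),\\
\cA_1\rho={}&\sum_i\big(-2i\delta[X_i,\rho]+\{X_i,\rho\}\nonumber\\
&\qquad+X_iZ_i\rho Z_i+Z_i\rho Z_iX_i\big),\label{eq:A1}\\
\cA_2\rho={}&-\frac{iJ}{2\gamma}\sum_{\langle ij\rangle}[F_iF_j,\rho]+\sum_i(F_i\rho F_i^\dagger-\rho).
\end{align}

\section{Kinetic Ising dynamics and quenches}

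From now on $\sigma$ denotes a configuration of all spins. Let $\sigma^i$ be $\sigma$ with spin $i$ flipped, and let $s_i=\sigma_i\sum_{j\sim i}\sigma_j\in\{0,\pm2,\pm4\}$. Let $Q$ be the generator, acting on probability vectors, of the process in which spin $i$ flips at rate $w(s_i)$, with
\begin{equation}\label{eq:w}
w(s)=\frac{4\gamma^2+(Js+4\Delta)^2}{4\gamma^2+J^2s^2}.
\end{equation}
We identify a vector $p$ with the operator $\sum_\sigma p(\sigma)\dyad\sigma$.

\textbf{Result 1.} \emph{For any $J$ and $\Delta$, every probability vector $p$ and every $\tau\ge0$,}
\begin{align}
&\big\|T_{\tau/\Gamma}\,p-e^{\tau Q}p\big\|_1\nonumber\\
&\quad\le C\Big[N^2\eps+N^5\eps^2\tau+\frac{\gamma N^2x}{U\eps^2}(1+\tau)\Big].\label{eq:R1}
\end{align}

An accuracy $L^{-k}$ up to times $\tau=L^k$ thus needs only $x$ of order $\ln L$ and $U/\gamma$ polynomial in $L$. The proof has four steps.

\emph{Leakage from the cat states.} Let $\Xi=-iH_1-\gamma\cN/2$. A photon jump never leaves the range of $P$, so for $\rho=P\rho P$,
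\begin{equation}\label{eq:leak}
(\cL-\cL_P)\rho=P^\perp\Xi P\rho+\rho(P^\perp\Xi P)^\dagger .
\end{equation}
Define $\Theta=-(2i/U)V^{-1}P^\perp\Xi P$ and $\cS\rho=\Theta\rho+\rho\Theta^\dagger$. The term $-i(U/2)[V,\cS\rho]$ cancels \eqref{eq:leak}, which leaves
\begin{equation}\label{eq:resid}
\cL(1+\cS)-(1+\cS)\cL_P=\cL_1\cS-\cS\cL_P,
\end{equation}
where $\cL_1\rho=\Xi\rho+\rho\Xi^\dagger+\gamma\sum_ia_i\rho a_i^\dagger$.

For $O=P$ and for $O=V^{-1}P^\perp$, Eq.~\eqref{eq:n2} gives $\|n_iO\|\le Cx$ and $\|a_iO\|\le C\sqrt x$. Moreover $\|\Xi\psi\|\le C\gamma\|\cN\psi\|$, since $\Xi$ is a number-conserving one-body operator. With $m=\gamma Nx$, it follows that $\|\Xi P\|\le Cm$ and $\|\Theta\|\le Cm/U$, and that $\|\Xi\Theta\|$ and $\gamma\sum_i\|a_i\Theta\|\|a_iP\|$ are at most $Cm^2/U$. In the trace norm, $\cL_P$ is bounded by $Cm$, and so \eqref{eq:resid} is bounded by $Cm^2/U$. Both semigroups contract this norm, and Duhamel's formula gives
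\begin{equation}\label{eq:zeno}
\|(T_t-e^{t\cL_P})\rho\|_1\le C\frac mU(1+mt)\|\rho\|_1 .
\end{equation}

\emph{The slow subspace.} The matrix units $\dyad{\sigma}{\sigma'}$ are eigenvectors of $\cA_0$. The real part of the eigenvalue is $-2$ times the number of sites at which $\sigma$ and $\sigma'$ differ. Let $\cD$ project on diagonal matrices, and put
\begin{equation}
\cR=\int_0^\infty e^{t\cA_0}(1-\cD)\,dt,\qquad\cB=\eps\cA_1+\eps^2\cA_2 .
\end{equation}
We will need this step in two different norms. We therefore assume only that $\|\cD\|=1$, $\|\cA_{1,2}\|\le CN$ and $\|\cR\|\le\ell$ with $\ell\ge1/2$.

We look for a map $\cG$ from diagonal to off-diagonal matrices such that, on diagonal matrices,
\begin{equation}\label{eq:inv}
\cA(1+\cG)=(1+\cG)\cM,\qquad\cM=\cD\cB(1+\cG).
\end{equation}
This is equivalent to
\begin{equation}\label{eq:ric}
\cG=\cR\big[\cB(1+\cG)-\cG\cD\cB(1+\cG)\big].
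\end{equation}
Let $\eps$ be complex with $|\eps|\le\eps_0=c/(\ell N)$, so that $\|\cB\|\le1/(8\ell)$. On the ball $\|\cG\|\le1$, the right side of \eqref{eq:ric} has norm and Lipschitz constant at most $4\ell\|\cB\|\le1/2$. There is thus a unique solution in this ball. It is analytic in $\eps$ and obeys $\|\cG\|\le C\ell N|\eps|$ and $\|\cM\|\le1/\ell$.

Conjugation by $\prod_iZ_i$ reverses the sign of $\cA_1$, while leaving $\cA_0$, $\cA_2$ and all diagonal matrices unchanged. Hence $\cM$ is even in $\eps$. Its leading term is $\eps^2\cM_2$, with $\cM_2=\cD(\cA_2+\cA_1\cR\cA_1)\cD$. Cauchy's estimate then gives, for $|\eps|\le\eps_0/2$,
\begin{equation}\label{eq:M}
\|\cM-\eps^2\cM_2\|\le C\ell^3N^4|\eps|^4 .
\end{equation}

\emph{The rates.} We now show that $\cM_2=Q$. The term $\cD\cA_2\cD$ flips each spin at rate one. From \eqref{eq:A1}, with $\omega_i=Js_i(\sigma)/\gamma$,
\begin{align}
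\cA_1\dyad\sigma&=\sum_i(2-2i\delta)\dyad{\sigma^i}{\sigma}+\text{h.c.},\\
\cR\dyad{\sigma^i}{\sigma}&=\frac{\dyad{\sigma^i}{\sigma}}{2+i\omega_i},\\
\cD\cA_1\dyad{\sigma^i}{\sigma}&=2i\delta\big(\dyad{\sigma^i}-\dyad\sigma\big).
\end{align}
The total flip rate is therefore
\begin{equation}
1+2\,\mathrm{Re}\,\frac{2i\delta(2-2i\delta)}{2+i\omega_i}=\frac{4+(\omega_i+4\delta)^2}{4+\omega_i^2},
\end{equation}
which is \eqref{eq:w}. Its part odd in $s_i$ comes from interference between flips caused by the loss and flips caused by the detuning.

\emph{The trace norm.} The map $e^{t\cA_0}$ is a unitary conjugation times a product of $N$ single-site dephasing channels. Each of these is within $e^{-2t}$ of complete dephasing. Thus $\|e^{t\cA_0}(1-\cD)\|\le\min(2,Ne^{-2t})$, and we may take $\ell=1+\ln N$. By \eqref{eq:inv}, the function $(1+\cG)e^{t\eps^2Q}p$ solves $\dot\rho=\cA\rho$ up to a residual of size \eqref{eq:M}. Integrating to $t=\tau/\eps^2$ gives
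\begin{equation}
\|e^{\tau\cL_P/\Gamma}p-e^{\tau Q}p\|_1\le C(\ell N\eps+\ell^3N^4\eps^2\tau).
\end{equation}
For $\eps>\eps_0/2$ this bound holds trivially. Adding \eqref{eq:zeno} at $t=\tau/\Gamma$ proves Result 1.

We next ask when the classical process is in equilibrium. The rates obey detailed balance with respect to the Ising measure
\begin{equation}
\mu(\sigma)\propto\exp\Big(K\sum_{\langle ij\rangle}\sigma_i\sigma_j\Big)
\end{equation}
exactly when $w(-s)=e^{2Ks}w(s)$ for $s=2$ and $s=4$. With $S=\gamma^2+J^2+4\Delta^2$, these conditions read
\begin{equation}
\tanh2K=-\frac{4J\Delta}S,\qquad\tanh4K=-\frac{8J\Delta}{S+3J^2}.
\end{equation}
For $J\Delta\ne0$, the doubling formula for $\tanh$ shows that they are compatible if and only if $3S=16\Delta^2$. That is,
\begin{equation}\label{eq:curve}
4\Delta^2=3(\gamma^2+J^2),\qquad\tanh2K=-\frac{3J}{4\Delta}.
\end{equation}
We take the ferromagnetic branch $J>0$, $\Delta<0$. Along it, $\tanh2K$ increases from $0$ to $\sqrt3/2$. It passes Onsager's value $\tanh2K_c=1/\sqrt2$ \cite{Onsager} at
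\begin{equation}\label{eq:crit}
J_c=\sqrt2\,\gamma,\qquad\Delta_c=-\tfrac32\gamma .
\end{equation}
The critical rates are
\begin{gather}
w(0)=10,\qquad w(\pm2)=4\mp2\sqrt2,\nonumber\\
w(\pm4)=2\mp\tfrac43\sqrt2 .\label{eq:wc}
\end{gather}
In this regime the drive sets the time unit, and the temperature is controlled by $J$ and $\Delta$.

Result 1 also covers quenches. Let $(J,\Delta)$ move along \eqref{eq:curve} to the critical point in $r$ steps, with total duration $\tau/\Gamma$. The spin basis and $\Gamma$ do not depend on $J$ or $\Delta$, and each step contracts the trace norm. The errors therefore add, and the final state differs from the classical one by at most $r$ times the right side of \eqref{eq:R1}. When $r$ and $\tau$ are polynomial in $L$, this can again be made smaller than any given inverse power of $L$. The whole distribution of the order parameter after the ramp is then that of a kinetic Ising quench. In particular, the Kibble-Zurek scaling functions \cite{LPS} of the Kerr lattice and of the classical model \eqref{eq:w} agree to this accuracy.

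\section{The Liouvillian gap has the Metropolis exponent}

Result 1 does not determine the gap. Eigenvalues of a non-normal generator can be very sensitive to small errors, and excited states of the resonators could support additional slow modes. We now deal with both issues.

We consider the spectrum on states of finite energy, that is, in the norm
\begin{equation}
\|\rho\|_V=\|(1+V)^{1/2}\rho\,(1+V)^{1/2}\|_1 .
\end{equation}
The decay rate of an eigenvalue is minus its real part. On the curve \eqref{eq:curve}, let $0=g_0<g_1\le g_2\le\dots$ be the eigenvalues of $-Q$. Define
\begin{equation}
\kappa=\frac{2\pi^2}{\pi^2+4x^2}.
\end{equation}

\textbf{Result 2.} \emph{Let $(J,\Delta)$ lie on the curve \eqref{eq:curve}, and fix $L$ and $x$ with $N^5\eps^2\le c$. For large $U$, the Liouvillian \eqref{eq:L} has exactly $2^N$ eigenvalues, counted with multiplicity, whose decay rates $0=\lambda_0\le\lambda_1\le\dots$ are below $\kappa\gamma/8$. On a complementary invariant subspace, $T_t$ decays at least at rate $\kappa\gamma/8$. For every $k$,}
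\begin{equation}\label{eq:R2}
\Big|\lim_{U\to\infty}\frac{\lambda_k}\Gamma-g_k\Big|\le CN^5\eps^2 .
\end{equation}
\emph{If also $N^5\eps^2\le cg_1$, the finite-energy steady state is unique for large $U$, and}
\begin{equation}\label{eq:ss}
\lim_{U\to\infty}\|\rho_{\rm ss}-\mu\|_1\le C\big(N\eps+N^4\eps^2/g_1\big).
\end{equation}

The Liouvillian gap is $\lambda_1$. The proof again has four steps.

\emph{Spectrum of the spin model.} We use the Hilbert norm
\begin{equation}
\|\rho\|_\mu^2=\sum_{\sigma,\sigma'}\frac{|\rho_{\sigma\sigma'}|^2}{\sqrt{\mu(\sigma)\mu(\sigma')}}.
\end{equation}
In this norm $\cA_0$ is normal, $\cD$ is an orthogonal projector, and we may take $\ell=1/2$. By detailed balance, $Q$ is self-adjoint. Each of $\cA_1$ and $\cA_2$ is a sum of $O(N)$ maps that permute the matrix units, up to bounded coefficients, and flip at most two spins. Such flips change $\mu$ by a bounded factor, so $\|\cA_{1,2}\|\le CN$. Equation \eqref{eq:M} applies and gives
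\begin{equation}
\cM=\eps^2(Q+E),\qquad\|E\|\le CN^4\eps^2 .
\end{equation}
By \eqref{eq:inv}, $\cA$ is similar to a block-triangular operator. One diagonal block is $\cM$. The other is $\cA_0+(1-\cD-\cG\cD)\cB$, acting on off-diagonal matrices, and its eigenvalues have real part at most $-2+2\|\cB\|\le-1$. The corresponding modes of $\cL_P$ decay at least at rate $\gamma x$.

To compare the eigenvalues of $Q+E$ with those of $Q$ we use an argument of Kahan \cite{Kahan}. In a suitable orthonormal basis, $Q+E=D+R$ with $D$ diagonal and $R$ strictly upper triangular. Since $Q=Q^\dagger$, the matrix $R$ is also the strictly upper part of $E-E^\dagger$. By repeated bisection, the strictly upper part of a $2^N\times2^N$ matrix is a sum of $N$ terms, each a direct sum of submatrices. Hence $\|R\|\le2N\|E\|$. The Hermitian part of $D$ therefore differs from $Q$ by at most $(1+2N)\|E\|$. Weyl's inequality now shows that the ordered slow decay rates of $\cL_P/\Gamma$ are within $CN^5\eps^2$ of the $g_k$.

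These slow rates of $\cL_P$ are at most $CN\Gamma$. For small $c$, the condition $N^5\eps^2\le c$ makes $Nx^3\eps^2$ small, and so places them below $\kappa\gamma/16$.

Suppose in addition that $N^5\eps^2\le cg_1$. Then zero is a simple eigenvalue of $\cL_P$. The steady state is $(1+\cG)(\mu+q)$, where $\sum_\sigma q(\sigma)=0$ and $Qq=-E(\mu+q)$. The vector $q$ is orthogonal to $\mu$, so $\|q\|_\mu\le2\|E\|/g_1$. H\"older's inequality gives $\|\rho\|_1\le\|\rho\|_\mu$. This proves the bound \eqref{eq:ss} for the spin model.

\emph{Loss cools every excited level.} Let $\cE O=\sum_i(a_i^\dagger Oa_i-\frac12\{n_i,O\})$ describe the action of the loss on observables. It multiplies a normally ordered monomial of degree $k$ by $-k/2$. On one site,
\begin{equation}\label{eq:Eh}
\cE h=-2h-x(b+b^\dagger)=-2h+x\,\partial_xh .
\end{equation}
We claim that every normalized eigenvector $\psi$ of $h$, with definite parity and eigenvalue $e$, satisfies
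\begin{equation}\label{eq:cool}
\bra\psi\cE h\ket\psi\le-\kappa e .
\end{equation}
For $e=0$ both sides vanish, so let $e>0$. In each parity sector, $h$ is a real tridiagonal matrix in the Fock basis with nonzero off-diagonal entries. Its eigenvalues there are simple, and the eigenpairs are analytic in $x$ \cite{Kato}. By the Hellmann-Feynman formula, the left side of \eqref{eq:cool} equals $-2e+x\,de/dx$.

In the Bargmann representation, $\psi$ is an entire function that obeys $(\zeta^2-x)(\psi''-x\psi)=e\psi$. It must therefore vanish at $\zeta=\pm\sqrt x$. The real function $u(y)=\psi(\sqrt x\,y)$ is a nonzero solution of the Dirichlet problem
\begin{equation}\label{eq:SL}
-u''+x^2u=\frac{e\,u}{1-y^2},\qquad u(\pm1)=0 .
\end{equation}
Let $(\tilde e,\tilde u)$ be the same branch at a nearby value $\tilde x$. Integrating by parts over $[-1,1]$ gives
\begin{align}
e\int\frac{u^2}{1-y^2}&=\int u'^2+x^2\int u^2,\\
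(\tilde e-e)\int\frac{u\tilde u}{1-y^2}&=(\tilde x^2-x^2)\int u\tilde u .
\end{align}
As $\tilde x\to x$, the entire functions $\tilde u$ converge locally uniformly to $u$. Using $\int u'^2\ge(\pi^2/4)\int u^2$, we obtain
\begin{equation}
\frac xe\frac{de}{dx}=\frac{2x^2\int u^2}{\int u'^2+x^2\int u^2}\le\frac{2x^2}{x^2+\pi^2/4}=2-\kappa .
\end{equation}
This proves \eqref{eq:cool}. The cooling rate $\kappa\gamma$ is only algebraically small in $x$, whereas $\Gamma$ is exponentially small.

\emph{Cooling on the lattice.} Equation \eqref{eq:cool} controls only the diagonal of $\cE h$. The off-diagonal elements oscillate rapidly at large $U$, and we remove them with a correction of finite rank. Work in an eigenbasis of $h$ with definite parities, and fix a cutoff $M$. Define a Hermitian operator $Y$ by
\begin{equation}
Y_{kl}=\frac{i(\cE h)_{kl}}{e_k-e_l}\quad\text{if }e_k\ne e_l\text{ and }e_k,e_l\le M,
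\end{equation}
with all other entries zero. Degenerate eigenvectors have opposite parity and are not coupled by $\cE h$. The block of $\cE h+i[h,Y]$ below the cutoff is therefore diagonal, and by \eqref{eq:cool} it is at most $-\kappa h$.

The remaining blocks are those of \eqref{eq:Eh}. Split a vector as $\phi=\phi_<+\phi_>$ at the cutoff. The term $-2h$ is at most $-\kappa h$ on $\phi_>$. Every remaining matrix element of $b+b^\dagger$ involves $\phi_>$ on at least one side. We have $\|\phi_>\|\le M^{-1/2}\|h^{1/2}\phi\|$, and $(b+b^\dagger)(1+h)^{-1/2}$ is bounded by \eqref{eq:n2}. Consequently
\begin{equation}\label{eq:corr}
\cE h+i[h,Y]\le-\kappa h+C_xM^{-1/2}(1+h).
\end{equation}

Now put $W=V+(2/U)(H_1+\gamma\sum_iY_i)$. Since $V+2H_1/U$ commutes with $H$, and $\cE H_1=-H_1$,
\begin{align}
\cL^\dagger W={}&\gamma\sum_i\big(\cE h_i+i[h_i,Y_i]\big)-\frac{2\gamma}UH_1\nonumber\\
&+\frac{2\gamma}U\sum_i\big(i[H_1,Y_i]+\gamma\cE Y_i\big).
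\end{align}
The eigenvectors of $h$ have finite moments of all orders. At fixed $L$, $x$ and $M$, the operators $H_1$, $Y_i$, $i[H_1,Y_i]$ and $\cE Y_i$ are thus bounded as quadratic forms by multiples of $1+V$. Given $\eta>0$, choose first $M$ and then $U$ large enough that
\begin{align}
\pm(W-V)&\le\eta(1+V),\\
\cL^\dagger W&\le-\kappa\gamma V+\eta\gamma(1+V).
\end{align}
For a normalized state and $\eta<\kappa$, the function $f=\Tr(WT_t\rho)-\eta$ then obeys $\dot f\le-\gamma\frac{\kappa-\eta}{1+\eta}f+\eta\gamma$. Integrating, we find for all $\rho\ge0$ and all $t\ge0$,
\begin{equation}\label{eq:lyap}
\Tr(VT_t\rho)\le2e^{-\kappa\gamma t/2}\Tr(V\rho)+\eta_U\Tr\rho,
\end{equation}
where $\eta_U\to0$ as $U\to\infty$.

\emph{Spectrum of the full Liouvillian.} Let $\cP\rho=P\rho P$. For $\rho\ge0$ with $v=\Tr(V\rho)$, the inequality $(1+V)P^\perp\le\frac32V$ and Cauchy-Schwarz give
\begin{equation}
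\|(1-\cP)\rho\|_V\le\tfrac32v+\sqrt{6v\Tr\rho}.
\end{equation}
Any operator is a combination of four positive ones whose $V$-norms sum to at most twice its own. Equation \eqref{eq:lyap} therefore shows that $T_t$ is bounded in the $V$-norm, uniformly in $t$ and in large $U$, and that
\begin{align}
\|(1-\cP)T_t\|&\le C\big(e^{-\kappa\gamma t/4}+\sqrt{\eta_U}\big),\label{eq:b1}\\
\|(1-\cP)T_t\cP\|&\le C\sqrt{\eta_U}.\label{eq:b2}
\end{align}
Fix $t$ so large that, for large $U$, the right side of \eqref{eq:b1} is below $r_0/2$, where $r_0=e^{-\kappa\gamma t/8}$. By \eqref{eq:zeno} and \eqref{eq:b2}, the norm distance between $T_t$ and
\begin{equation}
\tilde T=e^{t\cL_P}\cP+T_t(1-\cP)
\end{equation}
tends to zero as $U\to\infty$.

The operator $\tilde T$ is block triangular with respect to $\cP$. One diagonal block is the fixed matrix $e^{t\cL_P}$, the other has norm below $r_0/2$, and the off-diagonal block is uniformly bounded. Outside the open disc of radius $r_0$, and away from the eigenvalues of $e^{t\cL_P}$, the resolvent of $\tilde T$ is thus bounded uniformly in $U$. By a Neumann series, the resolvents and spectral projectors of $T_t$ and $\tilde T$ there differ by a vanishing amount.

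It follows that the spectrum of $T_t$ in this region consists of $2^N$ eigenvalues, which converge with multiplicity to the slow eigenvalues of $e^{t\cL_P}$. The eigenvector of a simple eigenvalue converges as well. The corresponding subspace is finite-dimensional and invariant under the whole semigroup, so it is spanned by generalized eigenvectors of $\cL$. The moduli of the $2^N$ eigenvalues are $e^{-\lambda_kt}$. Together with the first step, this proves Result 2.

We can now compare with Metropolis dynamics. Its flip rates are $w_{\rm M}(s)=\min(1,e^{-2Ks})$, and we write $g_{\rm M}(L)$ for its gap. Detailed balance gives $w(s)/w_{\rm M}(s)=w(-|s|)$. The gap of either process is the minimum of its Dirichlet form over functions of unit variance under $\mu$, and this form is a positive linear combination of the rates. Hence $g_{\rm M}\le g_1\le Cg_{\rm M}$ along the ferromagnetic branch. At the critical point, Eq.~\eqref{eq:wc} gives
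\begin{equation}\label{eq:comp}
\big(2+\tfrac43\sqrt2\big)\,g_{\rm M}\le g_1\le10\,g_{\rm M}.
\end{equation}

Lubetzky and Sly proved that $g_{\rm M}(L)\ge L^{-C_0}$ at $K_c$ for an absolute constant $C_0$, including for periodic boundary conditions \cite{LS}. If $L^{10+C_0}\le e^{2x}$, then $N^5\eps^2/g_1\le\eps$. Result 2 applies for large $x$ and gives
\begin{equation}
\lim_{U\to\infty}\lambda_1=\Gamma g_1\,[1+O(e^{-2x})].
\end{equation}
Only finitely many sizes satisfy this condition, so one value of $U$ serves for all of them. We arrive at our main statement.

\textbf{Result 3.} \emph{Let $J=\sqrt2\,\gamma$ and $\Delta=-3\gamma/2$. There are absolute constants $c,x_0>0$ with the following property. For every $x\ge x_0$ and every $U$ above a threshold $U_0(x)$, with $|G|=xU$,}
\begin{equation}\label{eq:main}
3.8\le\frac{\lambda_1(L)}{\Gamma\,g_{\rm M}(L)}\le10.1\qquad\text{for all }3\le L\le e^{cx}.
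\end{equation}
\emph{For these sizes the steady state is within $e^{-x}$, in trace norm, of the critical Ising measure.}

The constants in \eqref{eq:main} are independent of $L$, and the range of sizes can be made arbitrarily large. Along any sequence of lattices with $L\to\infty$ that satisfies these conditions,
\begin{equation}
\frac{\ln(\Gamma/\lambda_1)}{\ln L}=\frac{\ln(1/g_{\rm M})}{\ln L}+O\Big(\frac1{\ln L}\Big).
\end{equation}
The upper and lower limits of the two sides coincide. The dynamical exponent of the Kerr lattice therefore equals that of Metropolis dynamics, with no scaling hypothesis.

Results on the classical gap now carry over. For example, Masaoka, Soejima and Watanabe proved that the critical heat-bath gap on the torus is at most $C(\ln L/L)^2$ for large odd $L$ \cite{MSW}. The same comparison of rates gives $\lambda_1\le C\Gamma(\ln L/L)^2$ for these sizes in the range of Result 3, that is, $z\ge2$. The numerical value of the classical exponent is $2.1667(5)$ \cite{NB}.

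We have not estimated $U_0(x)$. The rate $\Gamma g_1$ is, however, already visible when $U/\gamma$ is polynomial in $L$. Write a real eigenvector of $Q$ with eigenvalue $-g_1$ as $p_+-p_-$, where $p_\pm$ are probability vectors with disjoint supports. Then $\|T_t(p_+-p_-)\|_1=2e^{-\Gamma g_1t}$, up to twice the error in \eqref{eq:R1}.

\section{Conclusions}

We have shown that a strongly nonlinear Kerr lattice, with ordinary hopping and a zero-temperature loss channel, realizes a kinetic Ising model with the rates \eqref{eq:w}. On the curve $4\Delta^2=3(\gamma^2+J^2)$ this model is in equilibrium at a known temperature. At its critical point, the Liouvillian gap equals the Metropolis gap up to a bounded factor and an explicit unit of time. In this regime, the numerical compatibility reported in Ref.~\cite{VW} becomes an equality of exponents, and it extends to all $2^N$ slow decay rates and to quenches.

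The limit of large size is taken together with that of large photon number, which needs to grow only as $\ln L$. We have not treated $L\to\infty$ at fixed $x$ and $U$, nor the intermediate coupling $U\approx\gamma$. At fixed parameters we expect the corrections to \eqref{eq:w} to shift the critical point and to break detailed balance weakly. Controlling them at all scales would require a proof of universality for irreversible Ising dynamics.

Result 1 also holds away from the curve \eqref{eq:curve}, where the rates \eqref{eq:w} are irreversible. Changing the detuning thus breaks detailed balance by a known amount, starting from an exactly located critical point. This makes the Kerr lattice a controlled setting for testing the prediction \cite{Grinstein} that such a perturbation leaves the Ising exponents unchanged.

\end{document}
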